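\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Ts}{\mathfrak{Ts}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Frattini Length and Non-linear Group Actions\\ with Polynomial Invariant Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a group of order $p^n$ and $k$ a field of characteristic $p$. Fleischmann and Woodcock constructed a triangular action of $G$ on a polynomial ring in $n$ variables with polynomial invariant ring. We determine, for all $G$ and $k$, the least number of variables in a faithful triangular action with polynomial invariants. For infinite $k$ it is the length $\ell$ of the Frattini series of $G$, and for finite $k$ it is $\ell$ or $\ell+1$.

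Their algebra is also a retract of the dehomogenized symmetric algebra $D_k$. For infinite $k$ we obtain this additional property in dimension at most $2^\ell-1$, whatever the order of $G$. Over $\F_p$ we show that no trace-surjective retract, polynomial or not, has dimension less than $n$. As applications we shorten the structure theorem for modular Galois extensions, and we decide which finite groups with nilpotent quotient $\Gamma/O_p(\Gamma)$ act faithfully with polynomial invariants over an algebraically closed field.
\end{abstract}

\section{Introduction}

Let $k$ be a field of characteristic $p>0$ and $G\neq1$ a group of order $p^n$. By a theorem of Serre, a faithful \emph{linear} action of $G$ can have a polynomial invariant ring only if $G$ is generated by pseudo-reflections. Fleischmann and Woodcock \cite{FW} showed that this restriction disappears for \emph{triangular} actions on $k[Y_1,\dots,Y_d]$, that is, actions with
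\[
Y_ig-Y_i\in k[Y_1,\dots,Y_{i-1}]\qquad(g\in G,\ 1\le i\le d).
\]
To state their result, call a commutative $G$-algebra \emph{trace-surjective} if $1$ lies in the image of $\tr:a\mapsto\sum_g ag$. The basic example is
\[
D_k=k[X_g\mid g\in G]\big/\big(\textstyle\sum_gX_g-1\big).
\]
A trace-surjective $G$-subalgebra $U\le D_k$ is \emph{standard} if $D_k=U\oplus I$ for a $G$-stable ideal $I$. The main theorem of \cite{FW} provides a standard subalgebra $U$, with triangular action, such that $U$ and $U^G$ are polynomial rings of dimension $n$.

The question of how far the dimension can be lowered is raised in \cite[Section 7]{FW} for standard subalgebras, and in the introduction of \cite{FW3} for faithful actions. For elementary abelian groups and sufficiently large $k$, dimension one is reached in \cite{FW2}. For general $G$, we know of no earlier bound better than $n$. There is, however, a related development for function fields. Ledet \cite{Le} bounded the essential dimension of $p$-groups, and the idea of absorbing a whole elementary abelian normal subgroup in one parameter goes back, as far as we know, to that paper. We combine this idea with the cocycle method of \cite[Section 6]{FW}. The additional task is to control the invariant \emph{ring} and, for standard subalgebras, the stabilizer of every point.

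An \emph{elementary series} of length $d$ is a chain $G=G_0\ge G_1\ge\dots\ge G_d=1$ of normal subgroups of $G$ with elementary abelian, possibly trivial, factors. The Frattini series $G\ge\Phi(G)\ge\Phi(\Phi(G))\ge\cdots$ is a shortest one, and we denote its length by $\ell(G)$. We also need two variants which take the field into account:
\begin{itemize}
\item $\ell_k(G)$ is the least length of an elementary series with $|G:G_1|\le|k|$;
\item $c_k(G)$ is the least length of a \emph{central} elementary series all of whose factors have order at most $|k|$.
\end{itemize}
Thus $\ell(G)\le\ell_k(G)\le\ell(G)+1$ and $\ell_k(G)\le c_k(G)\le n$. For infinite $k$ we have $\ell_k(G)=\ell(G)$, and $c_k(G)$ is the exponent-$p$ class of $G$. Our main results are as follows.

\begin{thm}\label{A}
Put $\ell=\ell_k(G)$.
\begin{enumerate}
\item There is a faithful triangular action of $G$ on $U=k[Y_1,\dots,Y_\ell]$ such that $U^G=k[\sigma_1,\dots,\sigma_\ell]$ is a polynomial ring. One has
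\[
\sigma_i=F_i(Y_i)+\gamma_i(Y_1,\dots,Y_{i-1}),
\]
where $F_i$ is a monic additive polynomial with coefficients in $k[\sigma_1,\dots,\sigma_{i-1}]$.
\item There is no faithful triangular action of $G$ in fewer than $\ell$ variables.
\item If $\ell\le3$, there is no faithful action of any kind on a polynomial ring in fewer than $\ell$ variables.
\item If $k$ is algebraically closed and $G$ lies in a connected linear algebraic group acting faithfully on an irreducible variety $X$, then $\dim X\ge\ell$.
\end{enumerate}
\end{thm}

These actions are usually not trace-surjective. The next theorem retains all the conclusions of \cite[Theorem 1.1]{FW}. Put
\[
s_k(G)=\begin{cases}\min\{c_k(G),\,2^{\ell(G)}-1\}&\text{if $k$ is infinite,}\\ c_k(G)&\text{if $k$ is finite.}\end{cases}
\]

\begin{thm}\label{B}
There is a standard subalgebra $U\le D_k$, with triangular $G$-action, such that $U$ and $U^G$ are polynomial rings of dimension $s_k(G)$. If $s_k(G)\le3$, no trace-surjective polynomial ring has smaller dimension.
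\end{thm}

If $G$ is not cyclic and $k\ne\F_p$, a central series can begin with a factor $C_p\times C_p$, so $s_k(G)<n$. The saving is often large. For infinite $k$ we have the following dimensions.
\begin{center}
\begin{tabular}{l|c|c|c}
$G$&\cite{FW}&Theorem \ref{A}&Theorem \ref{B}\\ \hline
extraspecial of order $p^{2m+1}$&$2m+1$&$2$&$2$\\
$C_p\wr C_p$, $p$ odd&$p+1$&$2$&$3$\\
Sylow $p$-subgroup of ${\rm GL}_m(\F_p)$&$m(m-1)/2$&$\lceil\log_2m\rceil$&$m-1$\\
Sylow $p$-subgroup of $S_{p^m}$&$(p^m-1)/(p-1)$&$m$&$\le2^m-1$
\end{tabular}
\end{center}

Over the prime field, \cite[Proposition 5.5]{FW} excludes \emph{polynomial} standard subalgebras of dimension less than $n$, and \cite[Section 7]{FW} leaves open whether there are non-polynomial ones. There are none. Let $\Ts$ be the category of commutative trace-surjective $G$-algebras, in which projectivity refers to surjective morphisms.

\begin{thm}\label{C}
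Let $k=\F_q$, and let $P$ be a standard subalgebra of $D_k$ or, more generally, a finitely generated projective object of $\Ts$. Then $|G|$ divides $q^{{\rm Dim}(P)}$. In particular, for $k=\F_p$ the least dimension of such an algebra is $n$.
\end{thm}

Finally, it is asked in \cite{FW3} whether every finite group acts faithfully on some polynomial ring with polynomial invariants. There this is proved for the direct product of a $p$-group and a reflection group of order prime to $p$. Our construction applies to arbitrary extensions. Below, a \emph{reflection group} is a finite group isomorphic to a subgroup of some ${\rm GL}_m(k)$ generated by pseudo-reflections; the trivial group is included.

\begin{thm}\label{D}
Let $\Gamma$ be a finite group.
\begin{enumerate}
\item Let $P$ be a normal $p$-subgroup of $\Gamma$. If $\Gamma/P$ acts faithfully on a polynomial ring of dimension $m\ge1$ with polynomial invariants, then $\Gamma$ does so in dimension $m+\ell(P)$.
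\item Let $k$ be algebraically closed and $\Gamma/O_p(\Gamma)$ nilpotent. Then $\Gamma$ acts faithfully on some polynomial ring with polynomial invariants if and only if $\Gamma/O_p(\Gamma)$ is a reflection group.
\end{enumerate}
\end{thm}

It follows that the question has a negative answer (Example \ref{no}).

One natural statement is \emph{not} proved here: that $\ell_k(G)$ is a lower bound for all faithful actions on polynomial rings when $\ell_k(G)\ge4$. For cyclic groups this is the polynomial case of a conjecture of Dolgachev.

Section \ref{basic} collects the tools, and Section \ref{wreath} illustrates both constructions on one example. Theorem \ref{A} is proved in Section \ref{faithful}, and Theorems \ref{B} and \ref{C} in Section \ref{standard}. Section \ref{structure} contains the structure theorem for Galois extensions, and Section \ref{arbitrary} the proof of Theorem \ref{D}. Open questions are discussed in Section \ref{concl}.

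\section{Basic observations}\label{basic}

\textbf{Notation}: Algebras are commutative, groups act on the right, and $x^g=g^{-1}xg$. As in \cite{FW}, an element of trace $1$ is called a \emph{point}. We write $x_g$ for the class of $X_g$ in $D_k$. Every point $w$ of a $G$-algebra $A$ defines a morphism $D_k\to A$, $x_g\mapsto wg$.

A \emph{cocycle} of a finite group $\Gamma$ with values in a module $M$ is a map with $c(gh)=c(g)h+c(h)$. If $A$ is a $\Gamma$-algebra, cocycles $c:\Gamma\to A^m$ correspond to extensions of the action to $A[t_1,\dots,t_m]$ of the form
\begin{equation}\label{transl}
t_jg=t_j+c_j(g).
\end{equation}
If $N\unlhd\Gamma$ acts trivially on $A$, then $c|_N$ is a homomorphism, and it is \emph{equivariant}: $c(x^g)=c(x)g$ for $x\in N$.

\begin{lemma}\label{coh}
Let $N\unlhd\Gamma$, $Q=\Gamma/N$, and let $A$ be a trace-surjective $Q$-algebra.
\begin{enumerate}
\item If $M$ is a $Q$-stable ideal of $A$, then $H^i(Q,M)=0$ for $i\ge1$.
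\item If $Q$ acts on $A[t]$ with $tg-t\in A$ for all $g$, then $t+b$ is invariant for some $b\in A$.
\item Every equivariant homomorphism $N\to A$ extends to a cocycle $\Gamma\to A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identity of $M$ is the trace of the additive endomorphism given by multiplication with a point. Such an endomorphism induces zero on cohomology in positive degrees, which gives (i). Part (ii) restates $H^1(Q,A)=0$. Part (iii) follows from the exact sequence
\[
H^1(\Gamma,A)\to{\rm Hom}(N,A)^Q\to H^2(Q,A)=0,
\]
since coboundaries vanish on $N$.
\end{proof}

If $N$ is an elementary abelian $p$-group, $Q$ acts on it by conjugation. For any $Q$-algebra $A$, any homomorphism $\lambda:N\to A^Q$ and any $a\in A$, define
\begin{equation}\label{iota}
\iota_{\lambda,a}(x)=\sum_{g\in Q}\lambda\big(x^{g^{-1}}\big)\cdot(ag).
\end{equation}
Replacing $g$ by $gh$ shows $\iota_{\lambda,a}(x^h)=\iota_{\lambda,a}(x)h$. So $\iota_{\lambda,a}:N\to A$ is an equivariant homomorphism.

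The following facts about $p$-groups are taken from \cite{FW}.

\begin{lemma}\label{free}
Let $A,B\in\Ts$.
\begin{enumerate}
\item For every prime ideal $\mathfrak p$ of $A$, the homomorphisms $A\to A/\mathfrak p$, $a\mapsto ag+\mathfrak p$, for $g\in G$, are pairwise distinct.
\item Every morphism $\phi:B\to A$ induces an isomorphism $A^G\otimes_{B^G}B\to A$. In particular $\phi$ is surjective if its image contains $A^G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the triviality of the inertia groups, \cite[Proposition 4.4]{FW}. By \cite[Theorem 4.1]{FW}, the orbit of a point is a basis of a trace-surjective algebra over its invariants. Applying this to a point $w\in B$ and to $\phi(w)$ gives (ii).
\end{proof}

\begin{lemma}\label{plane}
Every action of $G$ on a polynomial ring in at most two variables is triangular in suitable coordinates.
\end{lemma}

\begin{proof}
By van der Kulk \cite{vdK}, ${\rm Aut}_k\,k[Y_1,Y_2]$ is an amalgamated product of the affine group and the group of maps $(Y_1,Y_2)\mapsto(aY_1+b,\,a'Y_2+f(Y_1))$. A finite subgroup of an amalgam is conjugate into a factor \cite[I.4.3]{Trees}. In the first factor, $G$ acts unipotently on the space of polynomials of degree at most one, and so preserves a complete flag beginning with $k$. In the second, $a$ and $a'$ are roots of unity of $p$-power order, so $a=a'=1$. In one variable every automorphism is affine.
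\end{proof}

\section{Example of a wreath product}\label{wreath}

Let $N$ be the additive group of polynomials $f\in\F_p[Y_1]$ of degree less than $p$. The substitutions
\[
(Y_1,Y_2)\mapsto(Y_1+a,\ Y_2+f(Y_1)),\qquad a\in\F_p,\ f\in N,
\]
form a group $G\cong C_p\wr C_p$. The invariants of $N$ are $k[Y_1,\sigma_2]$, where $\sigma_2=\prod_{f\in N}(Y_2+f)$. Translation of $Y_1$ permutes the factors of $\sigma_2$, so
\[
k[Y_1,Y_2]^G=k[Y_1^p-Y_1,\ \sigma_2].
\]
All of $N$ has been absorbed by one variable, although $N$ is not central. The price is that $f$ fixes the points above its zeros, so the algebra is not trace-surjective.

For infinite $k$, one more variable removes these fixed points. Put $\Delta f=f(Y_1+1)-f(Y_1)$ and $\theta=\sum_{j<p}\theta_j\Delta^j$ with $\theta_j\in k$. Let $f$ act by $Y_3\mapsto Y_3+\theta f$, and let the translations of $Y_1$ fix $Y_3$. For $f\ne0$, some $\Delta^jf$ is a non-zero constant. Hence, for general $\theta_j$, none of the finitely many non-zero $f\in N$ has a zero in common with $\theta f$. Proposition \ref{lift2} will show that the invariant ring is still polynomial.

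\section{Faithful triangular actions}\label{faithful}

The next result does not require $\Gamma$ to be a $p$-group or $A$ to be trace-surjective. We solve the cohomological equations over the quotient field, and then remove all denominators by rescaling the new variable with an invariant.

\begin{prp}\label{lift1}
Let $N$ be an elementary abelian normal $p$-subgroup of a finite group $\Gamma$. Let $Q=\Gamma/N$ act faithfully on a $k$-algebra $A$ which is a domain, and assume $|A^Q|\ge|N|$. Then there is a faithful action of $\Gamma$ on $A[t]$, of the form \eqref{transl}, with
\[
A[t]^\Gamma=A^Q[\sigma],\qquad\sigma=F(t)+\gamma.
\]
Here $\gamma\in A$, and $F\in A^Q[t]$ is monic and additive of degree $|N|$.
\end{prp}

\begin{proof}
Let $K$ be the quotient field of $A$. The extension $K/K^Q$ is Galois with group $Q$, so $K$ is trace-surjective. Choose a generator $a$ of a normal basis and an injective homomorphism $\lambda:N\to A^Q$. The map $\iota=\iota_{\lambda,a}:N\to K$ of \eqref{iota} is injective, because the coordinate of $\iota(x)$ at the basis element $a$ is $\lambda(x)$. By Lemma \ref{coh}(iii), $\iota$ extends to a cocycle $c:\Gamma\to K$. Let $\Gamma$ act on $K[u]$ by $ug=u+c(g)$. This action is faithful, since its kernel lies in $N$ and $\iota$ is injective.

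Put $F_0(u)=\prod_{x\in N}(u+\iota(x))$. Its roots form a $Q$-stable additive group, so $F_0$ is additive and has coefficients in $K^Q$. We have
\[
K[u]=\bigoplus_{0\le j<|N|}K[F_0(u)]\,u^j,
\]
and comparison of degrees gives $K(u)^N=K(F_0(u))$. Hence $K[u]^N=K[F_0(u)]$. The group $Q$ acts on this ring by
\[
F_0(u)g=F_0(u)+F_0(c(g)).
\]
By Lemma \ref{coh}(ii) there is $\gamma_0\in K$ such that $\sigma_0=F_0(u)+\gamma_0$ is $\Gamma$-invariant.

Taking norms shows that every element of $K$ has a denominator in $A^Q$. Choose $0\ne b\in A^Q$ such that $b\gamma_0$ and all $bc(g)$ lie in $A$, and set
\[
t=bu,\qquad F(t)=b^{|N|}F_0(u)=\prod_{x\in N}(t+b\iota(x)),\qquad\sigma=b^{|N|}\sigma_0=F(t)+b^{|N|}\gamma_0 .
\]
Then $A[t]$ is $\Gamma$-stable and faithful, $F\in A^Q[t]$, and $\sigma\in A[t]^\Gamma$. Since $F$ is monic, $A[t]$ is free over $A[F(t)]$ with basis $t^j$, $0\le j<|N|$. Therefore
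\[
A[t]^N=A[t]\cap K[F(t)]=A[F(t)]=A[\sigma].
\]
Taking $Q$-invariants gives $A[t]^\Gamma=A^Q[\sigma]$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{A}}:
(i) Choose an elementary series of length $\ell$ with $|G:G_1|\le|k|$. For $i=1,\dots,\ell$ apply Proposition \ref{lift1} to
\[
\Gamma=G/G_i,\qquad N=G_{i-1}/G_i,\qquad A=k[Y_1,\dots,Y_{i-1}].
\]
For $i=1$ the cardinality hypothesis is $|G:G_1|\le|k|$. For $i>1$ it holds because $A^Q=k[\sigma_1,\dots,\sigma_{i-1}]$ is infinite.

(ii) Given a faithful triangular action on $k[Y_1,\dots,Y_d]$, let $G_i$ be the kernel of the action on $k[Y_1,\dots,Y_i]$. The map $g\mapsto Y_ig-Y_i$ embeds $G_{i-1}/G_i$ in the additive group of $k[Y_1,\dots,Y_{i-1}]$. So the $G_i$ form an elementary series with $|G:G_1|\le|k|$, and $d\ge\ell$.

(iii) Combine (ii) with Lemma \ref{plane}.

(iv) A unipotent subgroup of a connected linear algebraic group lies in the unipotent radical $V_0$ of a Borel subgroup \cite[30.4]{Hu}. So we may assume $G\le V_0$. Let $V_{i+1}$ be generated by the commutators and $p$-th powers in $V_i$. It is closed, connected and normal in $V_i$ \cite[7.5]{Hu}, and the $i$-th term of the Frattini series of $G$ lies in $V_i$.

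Fix $x\in X$, and suppose that its orbits under $V_i$ and $V_{i+1}$ have the same dimension. Then all $V_{i+1}$-orbits in the irreducible variety $xV_i$ are open, so there is only one. Hence $V_i=SV_{i+1}$, where $S$ is the stabilizer of $x$ in $V_i$. The abelian group $V_i/S[V_i,V_i]$ is therefore $p$-divisible. It also has $p$-power exponent, so it is trivial. As $V_i$ is nilpotent, it follows that $S=V_i$.

Thus $\dim xV_i$ strictly decreases until $V_i$ fixes $x$. Consequently $V_{\dim X}$ acts trivially on $X$, and $\ell(G)\le\dim X$. \hfill$\Box$

\section{Standard subalgebras}\label{standard}

Rescaling creates fixed points, so it cannot be used for Theorem \ref{B}. Instead we let each layer of $G$ act on several new variables. Recall that a vector in $A^m$ is \emph{unimodular} if its entries generate the unit ideal. We use the Quillen--Suslin theorem \cite{Qu,Su} in the following form: if $R$ is a polynomial ring over a field, then ${\rm GL}_m(R)$ is transitive on the unimodular vectors of $R^m$.

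\begin{prp}\label{lift2}
Let $N\unlhd G$, and let $A$ be a trace-surjective $G/N$-algebra whose invariant ring $R$ is a polynomial ring over $k$. Let $c:G\to A^m$ be a cocycle such that $c(x)$ is unimodular for all $1\ne x\in N$. Then $B=A[t_1,\dots,t_m]$, with the action \eqref{transl}, is a trace-surjective $G$-algebra, and $B^G$ is a polynomial ring in $m$ variables over $R$.
\end{prp}

\begin{proof}
We use induction on $|N|$. For $N=1$, apply Lemma \ref{coh}(ii) to each $t_j$.

Otherwise choose $z\in N\cap Z(G)$ of order $p$. By equivariance, $c(z)\in R^m$. This vector is unimodular over $R$: if $\sum_ja_jc_j(z)=1$ and $w$ is a point of $A$ for $G/N$, then $\sum_j\tr_{G/N}(wa_j)c_j(z)=1$. After an $R$-linear change of the $t_j$, which preserves the hypotheses, we may therefore assume $c(z)=(1,0,\dots,0)$. Then
\[
B^{\langle z\rangle}=A[t_1^p-t_1,\,t_2,\dots,t_m],
\]
and $G/\langle z\rangle$ acts on these variables through the cocycle $c'=(c_1^p-c_1,c_2,\dots,c_m)$.

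Suppose that $x\in N$ and that all entries of $c'(x)$ lie in a maximal ideal $\mathfrak m$ of $A$. Then $c_1(x)\equiv j \pmod{\mathfrak m}$ for some $j\in\F_p$. So all entries of $c(xz^{-j})=c(x)-jc(z)$ lie in $\mathfrak m$, which forces $x=z^j$. Hence $c'$ satisfies the hypothesis for $N/\langle z\rangle$.

By induction, $B^G=(B^{\langle z\rangle})^{G/\langle z\rangle}$ is as claimed, and $B^{\langle z\rangle}$ has a point $w'$ for $G/\langle z\rangle$. Since $\sum_{j\in\F_p}(t_1+j)^{p-1}=-1$, the element $-t_1^{p-1}w'$ is a point of $B$.
\end{proof}

The number of variables needed can be bounded independently of $N$. The proof is an equivariant version of the classical dimension argument of Kronecker and Forster.

\begin{lemma}\label{generic}
Let $k$ be infinite, $N\unlhd G$ elementary abelian, and $A$ a finitely generated trace-surjective $G/N$-algebra of dimension $d$. Then there is a cocycle $c:G\to A^{d+1}$ such that $c(x)$ is unimodular for all $1\ne x\in N$.
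\end{lemma}

\begin{proof}
Let $E$ be the $k$-space of equivariant homomorphisms $N\to A$. For $1\ne x\in N$ and a prime ideal $\mathfrak p$ of $A$, we claim that
\[
E(x,\mathfrak p)=\{\iota\in E\mid\iota(x)\in\mathfrak p\}
\]
is a proper subspace. Choose $\lambda:N\to\F_p$ with $\lambda(x)=1$. If $\iota_{\lambda,a}(x)\in\mathfrak p$ for all $a\in A$, then \eqref{iota} is a non-trivial linear relation between the homomorphisms $a\mapsto ag+\mathfrak p$, $g\in G/N$. These are distinct by Lemma \ref{free}(i), so this contradicts Dedekind's independence theorem.

We now choose $\iota_1,\dots,\iota_{d+1}\in E$ successively, writing $I_j(x)=(\iota_1(x),\dots,\iota_j(x))$ and $I_0(x)=0$. As $k$ is infinite, we can take $\iota_{j+1}$ outside the finitely many spaces $E(x,\mathfrak p)$ with $x\ne1$ and $\mathfrak p$ minimal over $I_j(x)$. By induction, either $I_j(x)=A$ or ${\rm Dim}(A/I_j(x))\le d-j$. Thus $I_{d+1}(x)=A$ for all $x\ne1$. Finally, extend each $\iota_j$ to a cocycle by Lemma \ref{coh}(iii).
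\end{proof}

It remains to realize such algebras as retracts of $D_k$ itself. The ingredients of the next lemma appear in \cite[Section 5]{FW} and \cite{FW2}; we include the argument in the form needed.

\begin{lemma}\label{retract}
Let $U=k[Y_1,\dots,Y_d]$ be triangular and trace-surjective, with $U^G=k[\sigma_1,\dots,\sigma_d]$ and $d<n$. Then $U$ is isomorphic to a standard subalgebra of $D_k$.
\end{lemma}

\begin{proof}
The space $M=\bigoplus_gkx_g\le D_k$ is a regular module containing $1$. Let $z\in Z(G)$ have order $p$, let $T$ be a transversal of $\langle z\rangle$, and put
\[
y=\sum_{r\in T}\sum_{i=0}^{p-1}i\,x_{z^ir}.
\]
Then $yz=y-1$, so $yg-y\in M^{\langle z\rangle}$ for all $g\in G$. Thus $W=M^{\langle z\rangle}+ky$ is a submodule of dimension $|G|/p+1$. The algebra $D'=k[W]$ contains the point $-y^{p-1}\sum_ix_{z^i}$.

Extend a basis of $W$ to a basis of $M$ along a $G$-stable flag, and apply Lemma \ref{coh}(ii) to the new basis elements in turn. This gives a polynomial extension
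\[
D_k=D'[v_1,\dots,v_e],\qquad v_j\in D_k^G,\qquad e=|G|-|G|/p-1.
\]
Here $e\ge2^{n-1}-1\ge n-1\ge d$.

A point of $U$ defines a morphism $D_k\to U$. Restrict it to $D'$, and extend the restriction by $v_j\mapsto\sigma_j$ for $j\le d$ and $v_j\mapsto0$ for $j>d$. The resulting morphism $\pi:D_k\to U$ is surjective by Lemma \ref{free}(ii).

We construct an equivariant section $\phi$ of $\pi$ one variable at a time. Suppose that $\phi$ is defined on $k[Y_1,\dots,Y_{i-1}]$, and choose $a\in D_k$ with $\pi(a)=Y_i$. Then
\[
g\mapsto ag-a-\phi(Y_ig-Y_i)
\]
is a cocycle with values in $\ker\pi$. By Lemma \ref{coh}(i) we can change $a$ by an element of $\ker\pi$ so that this cocycle vanishes, and we set $\phi(Y_i)=a$. In the end $D_k=\phi(U)\oplus\ker\pi$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{B}}:
Starting from $A=k$, we apply Proposition \ref{lift2} to the successive quotients $G/G_i$ of an elementary series, with $N=G_{i-1}/G_i$. Each step preserves triangularity, trace-surjectivity and the polynomiality of the invariant ring. We use two kinds of series.

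First take a central series of length $c_k(G)$ as in the definition. An embedding $N\to k$ is equivariant because $N$ is central. It extends to a cocycle by Lemma \ref{coh}(iii), and its non-zero values are units. So each step adds one variable, and we reach dimension $c_k(G)$.

For infinite $k$ we may instead take the Frattini series. By Lemma \ref{generic}, a step starting in dimension $d$ ends in dimension $2d+1$. So we reach dimension $2^{\ell(G)}-1$.

If $s_k(G)<n$, Lemma \ref{retract} now gives the required subalgebra. If $s_k(G)=n$, it is given by \cite[Theorem 1.1]{FW}.

For the last assertion, let $G$ act trace-surjectively on $k[Y_1,\dots,Y_d]$ with $d\le2$. It suffices to show $c_k(G)\le d$. By Lemma \ref{plane} we may assume that the action is triangular. Let $G_i$ be the series from the proof of Theorem \ref{A}(ii). Then $G/G_1$ embeds in $k$, which settles the case $d=1$.

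Let $d=2$. For $1\ne x\in G_1$, the polynomial $c(x)=Y_2x-Y_2\in k[Y_1]$ lies in no prime ideal of $k[Y_1,Y_2]$, by Lemma \ref{free}(i). So it is a non-zero constant, and $c$ embeds $G_1$ in $k$. The equation $c(x^g)=c(x)g=c(x)$ then shows that $G_1$ is central. Hence $c_k(G)\le2$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{C}}:
The algebra $P$ is a retract of a polynomial ring. For standard subalgebras this holds by definition, and for finitely generated projective objects it is shown in \cite{FW2}. Formal smoothness passes to retracts, and $P\otimes\bar k$ is a subring of a polynomial ring. So $X={\rm Spec}(P)$ is smooth and geometrically integral, say of dimension $d$.

For a prime $r\ne p$, the \'etale cohomology $H^i(X_{\bar k},\mathbb Q_r)$ is a direct summand of that of an affine space, and so vanishes for $i>0$. By Poincar\'e duality, the only non-zero cohomology group with compact supports is
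\[
H_c^{2d}(X_{\bar k},\mathbb Q_r)=\mathbb Q_r(-d).
\]
The Grothendieck trace formula gives $|X(\F_q)|=q^d$; see \cite[Chapter VI]{Mi} for both results. By Lemma \ref{free}(i), $G$ acts freely on $X(\F_q)$, so $|G|$ divides $q^d$. For $q=p$ the bound $d\ge n$ is attained by the algebra of \cite[Theorem 1.1]{FW}, which is projective because it is a retract of $D_k$. \hfill$\Box$

\medskip
In particular, over $\F_q$ the dimension in Theorem \ref{B} is least among all standard subalgebras whenever $G$ has a central elementary series with all factors of order $q$. The Sylow $p$-subgroups of ${\rm GL}_m(\F_q)$ are examples.

\section{A structure theorem with fewer equations}\label{structure}

Theorem 1.2 of \cite{FW} presents every Galois extension with group $G$ by $n$ equations. Our two main theorems reduce this number.

\begin{cor}\label{struct}
Let $A\in\Ts$ and $R=A^G$. Let $U=k[Y_1,\dots,Y_d]$, with $U^G=k[\sigma_1,\dots,\sigma_d]$, be the algebra of Theorem \ref{B}, so that $d=s_k(G)$. Then there are $r_1,\dots,r_d\in R$ and a $G$-equivariant isomorphism
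\[
A\cong R[Y_1,\dots,Y_d]/(\sigma_1-r_1,\dots,\sigma_d-r_d).
\]
If $A/R$ is a Galois extension of infinite fields, the same holds with the algebra of Theorem \ref{A}, so that $d=\ell_k(G)$.
\end{cor}

\begin{proof}
In the first case there is a morphism $\phi:U\le D_k\to A$. Lemma \ref{free}(ii) gives $A\cong R\otimes_{U^G}U$, which is the stated presentation with $r_i=\phi(\sigma_i)$.

In the second case $U$ is a faithful domain, so there is $u\in U$ with $\delta=\tr(u)\ne0$. Equivariant homomorphisms $\phi:U\to A$ can be built one variable at a time. Since $H^1(G,A)=0$, the admissible values of $\phi(Y_i)$, given the earlier ones, form a coset of $R$ in $A$. These cosets are infinite. By induction on the number of variables, no non-zero polynomial vanishes on all admissible tuples. So we can arrange $\phi(\delta)\ne0$. Then $\phi$ extends to the trace-surjective algebra $U[1/\delta]$, and Lemma \ref{free}(ii) again gives $A\cong R\otimes_{U^G}U$.
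\end{proof}

The second statement implies that the essential dimension of $G$ is at most $\ell_k(G)$. We claim no novelty for that consequence; compare \cite{Le}.

\section{Arbitrary finite groups}\label{arbitrary}

We need two results, both taken from Serre.
\begin{itemize}
\item[(S1)] If $k$ is algebraically closed and $r\ne{\rm char}(k)$ is prime, every action of a finite $r$-group on an affine space over $k$ has a fixed point \cite{Se2}.
\item[(S2)] Let a finite group act on the local ring $(\mathcal O,\mathfrak m)$ of a smooth closed point of a variety over an algebraically closed field. If the invariant ring is regular, then the image of the group in ${\rm GL}(\mathfrak m/\mathfrak m^2)$ is generated by pseudo-reflections \cite{Se1}.
\end{itemize}

\noindent\textbf{Proof of Theorem \ref{D}}:
(i) The terms of the Frattini series of $P$ are normal in $\Gamma$. Apply Proposition \ref{lift1} once for each factor. The cardinality hypothesis holds because $m\ge1$.

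(ii) The group $H=\Gamma/O_p(\Gamma)$ is nilpotent with $O_p(H)=1$, so its order is prime to $p$. If $H$ is a reflection group, the Chevalley--Shephard--Todd theorem and (i) give the required action.

Conversely, let $\Gamma$ act faithfully on a polynomial ring $A$ with $A^\Gamma$ polynomial. Let $r\ne p$ be a prime. By (S1), the stabilizer $\Gamma_x$ of some closed point $x$ contains a Sylow $r$-subgroup of $\Gamma$. The completion of $\mathcal O_x^{\Gamma_x}$ is the completion of $A^\Gamma$ at the image of $x$, so it is regular. By (S2), the image of $\Gamma_x$ on $T=\mathfrak m_x/\mathfrak m_x^2$ is generated by pseudo-reflections. The kernel of this representation is a $p$-group, because an automorphism of order prime to $p$ which is trivial on $T$ is trivial on $\mathcal O_x$.

Let $T'$ be the direct sum of the composition factors of the $\Gamma_x$-module $T$. The kernel of $\Gamma_x$ on $T'$ is exactly its normal Sylow $p$-subgroup $\Gamma_x\cap O_p(\Gamma)$. A pseudo-reflection on $T$ acts on $T'$ as a pseudo-reflection or as the identity. Hence the image $H_x$ of $\Gamma_x$ in $H$ acts faithfully on $T'$ as a group generated by pseudo-reflections.

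The Sylow $r$-subgroup $H_r$ of $H$ is a direct factor of the nilpotent group $H_x$. The projection $H_x\to H_r$ sends each element to one of its powers, so $H_r$ is also generated by pseudo-reflections. Thus every $H_r$ is a reflection group, and so is their direct product $H$. \hfill$\Box$

\begin{ex}\label{no}
Let $Q_8$ be the quaternion group, $E$ a non-abelian group of order $27$, and $\Gamma=Q_8\times E$. Then $\Gamma$ has no faithful action with polynomial invariants on a polynomial ring over any field.

Indeed, we may assume that the field is algebraically closed. In characteristic different from $2$, a faithful representation of $Q_8$ contains the irreducible one of degree $2$. In characteristic different from $3$, a faithful representation of $E$ contains an irreducible one of degree $3$. On each of these, $g-1$ has rank at least $2$ for every $g\ne1$. So in every characteristic, some Sylow subgroup of $\Gamma$ of order prime to the characteristic is not a reflection group. This contradicts the proof above, which also applies in characteristic zero with $O_p(\Gamma)$ replaced by $1$.
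\end{ex}

\section{Concluding remarks}\label{concl}

Theorem \ref{A} settles the triangular problem for all $G$ and $k$, and the unrestricted problem whenever $\ell_k(G)\le3$. Two questions remain.

\begin{itemize}
\item \emph{Does every faithful action of $G$ on a polynomial ring need at least $\ell_k(G)$ variables?} A counterexample would have $\ell_k(G)\ge4$. Over an algebraically closed field it could not lie in a connected linear algebraic group of automorphisms. For $G=C_{p^n}$ the question is the polynomial case of Dolgachev's conjecture on Cremona groups, proved for the plane in \cite{Do}. It is related to Ledet's conjecture \cite{Le} that $C_{p^n}$ has essential dimension $n$, which is reported in \cite{Sh} to be open for $n\ge3$.

\item \emph{What is the least dimension of a standard subalgebra over an infinite field?} Among polynomial ones, Theorem \ref{B} answers this when $s_k(G)\le3$, and so for all groups with $\ell(G)\le2$. Among triangular ones, Theorems \ref{A} and \ref{B} answer it when $c_k(G)=\ell(G)$, and so for all abelian groups. The group $C_p\wr C_p$, with $p$ odd, shows that the bound $2^{\ell(G)}-1$ is attained for $\ell(G)=2$. We do not know whether exponential growth in $\ell(G)$ is necessary.
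\end{itemize}

\end{document}
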